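# Variance bounding at optimal cost with an arbitrary surrogate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed-acceptance algorithms use a cheap surrogate to save evaluations of an expensive target density. Their known guarantees restrict the surrogate's error pointwise or in the tails. We show that an average is enough. Let a Metropolis–Hastings kernel have conductance $\kappa$, and let $\eta$ be the mean, under the target, of a squared Hellinger-type distance between this kernel and its surrogate counterpart. We construct a reversible sampler which, for every target and every surrogate, produces one effective sample for all $L^2$ functionals per
$$O\big((\kappa^{-1}+\eta\,\kappa^{-2})\log^4(1/\kappa)\big)$$
expensive evaluations. No smoothness, convexity or tail condition is needed. We also prove that both terms are necessary for any exact sampler that works throughout the class of targets with conductance at least $\kappa$. Thus an accurate but unverified surrogate can reduce the cost from $\kappa^{-2}$ to $\kappa^{-1}$, and in general no further. For well-conditioned log-concave targets in dimension $d$ and log-concave surrogates, the cost is $\sqrt d$ plus the relative Fisher information, up to logarithms.

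**AMS:** Primary 60J22; Secondary 65C40, 60J10.

## 1 Introduction

Each iteration of the Metropolis–Hastings (MH) algorithm evaluates the target density $\pi$, and this evaluation often dominates the cost. Given a cheap approximation $\hat\pi$, the delayed-acceptance (DA) algorithm of Christen and Fox (2005) screens each proposal with $\hat\pi$ before consulting $\pi$. The surrogate-transition method (Liu, 2001; Lykkegaard et al., 2023) makes many cheap moves between consultations. Both methods leave $\pi$ invariant, whatever the surrogate.

Invariance does not guarantee efficiency. A kernel is *variance bounding* if every $L^2(\pi)$ functional has finite asymptotic variance (Roberts and Rosenthal, 2008). Banterle et al. (2019) showed that a DA kernel can lose the geometric ergodicity of its MH parent. Sherlock and Lee (2022) gave sufficient conditions for variance bounding to be inherited: a bounded log error or, for local proposals, either uniformly controlled growth of that error or a heavier-tailed surrogate. These conditions concern the whole state space, and the conclusions are qualitative.

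Quantitative results require more structure. Sherlock et al. (2021) tune the DA random walk through a diffusion limit. Kutri and Scheichl (2026) bound the warm-start mixing time of a localised surrogate-transition method. They assume that both potentials are smooth and strongly convex, and that the gradient error is uniformly small on a ball containing the posterior mass. Perturbation theory (e.g. Rudolf and Schweizer, 2018) also relies on uniform bounds, and concerns chains whose stationary law is only approximately $\pi$.

A fitted surrogate is typically accurate on average, with little known about its worst errors. Variance bounding alone is easy to secure for such a surrogate, by mixing in steps of the parent. However, the mixture may then be almost as slow as the parent (Example 1). The substantive question is how many expensive evaluations are needed to control *every* functional when the surrogate is good only *on average*.

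We answer this question up to logarithmic factors: the number is $\kappa^{-1}+\eta\kappa^{-2}$. For comparison, the parent needs up to $\kappa^{-2}$ evaluations, and this order is attained by the random walk Metropolis on a Gaussian target. The upper bound is achieved by a modified DA algorithm that tests the surrogate as it runs and concentrates its effort where the test fails. To our knowledge, it is the first guarantee of a speed-up for exact surrogate-based MCMC that holds for arbitrary targets and surrogates.

Section 2 gives the background and a motivating example. Section 3 describes the algorithm and states the upper and lower bounds. Section 4 applies them to the random walk Metropolis, and Section 5 discusses their scope. Proofs are collected in Appendix A.

## 2 Background, notation and motivation

The distributions $\pi$ and $\hat\pi$ have Lebesgue densities on $\mathbb R^d$, with $\hat\pi>0$ wherever $\pi>0$. Put $w=\pi/\hat\pi$ and $r_2(x,y)=w(y)/w(x)$. Sherlock and Lee (2022) call $|\log r_2|$ the *log-error discrepancy*. The symbols $c$ and $C$ denote positive universal constants, whose values may change between occurrences.

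### 2.1 Metropolis–Hastings and surrogate-transition kernels

The parent is the lazy MH kernel with proposal density $q$:
$$P(x,dy)=p(x,y)\,dy+s(x)\,\delta_x(dy),\qquad p(x,y)=\tfrac12\min\Big\{q(x,y),\frac{\pi(y)q(y,x)}{\pi(x)}\Big\}.$$
Laziness gives $s\ge1/2$ and changes the conductance only by a factor of two. Define $\hat P,\hat p,\hat s$ in the same way from $\hat\pi$ and a cheap proposal density $\hat q$. We allow $\hat q\neq q$, as happens when Langevin proposals use $\nabla\log\hat\pi$ in place of $\nabla\log\pi$.

An *expensive evaluation* at $y$ returns $\pi(y)$, up to a fixed unknown constant, together with anything needed for $q(y,\cdot)$. Values at the current state are stored.

The surrogate-transition kernel $D_k$ runs $2^k$ steps of $\hat P$ from $x$ and accepts the endpoint $y$ with probability $1\wedge r_2(x,y)$. It is $\pi$-reversible and uses at most one expensive evaluation. The case $k=0$ is the lazy DA kernel.

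We measure the surrogate's error by
$$\varepsilon(x)=\frac12\int\frac{(p(x,y)-\hat p(x,y))^2}{p(x,y)+\hat p(x,y)}\,dy\le\frac12,\qquad \eta=\int\varepsilon\,d\pi .$$
An event of probability $\varepsilon(x)$ can be simulated with one expensive evaluation. Draw $y$ from $\frac12(P+\hat P)(x,\cdot)$ and, if $y\ne x$, declare success with probability $\{(p-\hat p)/(p+\hat p)\}^2(x,y)$.

If $\hat q=q$, then $|\log(p/\hat p)|\le|\log r_2|$ and $p+\hat p\le q$. Hence
$$\eta\le\frac12\iint\pi(x)(p+\hat p)(x,y)\,\big[1\wedge\log^2r_2(x,y)\big]\,dx\,dy\le\frac12\,\mathbb E\big[1\wedge\log^2r_2(X,Y)\big],\tag{1}$$
where $X\sim\pi$ and $Y\sim q(X,\cdot)$. In particular, arbitrarily large errors on a rarely visited set contribute little to $\eta$.

### 2.2 Key terminology

For a $\pi$-reversible kernel $A$, the Dirichlet form and the right spectral gap are
$$\mathcal E_A(f)=\frac12\iint\pi(dx)A(x,dy)\,(f(y)-f(x))^2,\qquad \operatorname{Gap}(A)=\inf_f\frac{\mathcal E_A(f)}{\operatorname{Var}_\pi f}.$$
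The kernel is variance bounding if and only if $\operatorname{Gap}(A)>0$ (Roberts and Rosenthal, 2008). In that case the asymptotic variance of each $h\in L^2(\pi)$ is at most $2\operatorname{Var}_\pi(h)/\operatorname{Gap}(A)$.

Let $\operatorname{cost}(A)$ be the mean number of expensive evaluations in one iteration started from $\pi$. We call
$$\mathcal C(A)=\operatorname{cost}(A)/\operatorname{Gap}(A)$$
the *cost per effective sample*. It applies to all $L^2$ functionals simultaneously.

The conductance of the parent is
$$\kappa=\inf_{0<\pi(S)\le1/2}\frac1{\pi(S)}\int_S P(x,S^c)\,\pi(dx)\le\frac12,$$
and $\kappa^2/2\le\operatorname{Gap}(P)\le2\kappa$ (Lawler and Sokal, 1988).

We use one further published result, from Andrieu et al. (2024, Section 4). Suppose that $-\log\pi$ is $m$-strongly convex with an $L$-Lipschitz gradient, and that $q(x,\cdot)=\mathcal N(x,(Ld)^{-1}I)$. Then
$$\kappa\ge c\sqrt{m/(Ld)}.\tag{2}$$

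### 2.3 A motivating example

**Example 1.** Let $d\ge2$, $\pi=\mathcal N(0,I)$ and $q(x,\cdot)=\hat q(x,\cdot)=\mathcal N(x,I/d)$. Take
$$\hat\pi(x)\propto\pi(x)\exp\{-\sqrt d\,(x_1-t)_+\},\qquad t=2\sqrt{\log d}.$$
Then $\eta\le1/d$. Nevertheless, every fixed mixture $A$ of the parent and surrogate-transition kernels, with any subchain lengths, has $\mathcal C(A)\ge c\,d/\log d$.

Here the surrogate is log-concave, has a Lipschitz log error, and is proportional to the target outside a set of probability at most $d^{-2}$. Even so, the standard methods improve on the parent's cost of order $d$ by at most a logarithmic factor.

## 3 Variance bounding: inheritance and cost

### 3.1 The algorithm

Fix an integer $K\ge1$, and put $n=2^K$, $\theta=1/n$ and
$$T=\frac12P+\frac1{2K}\sum_{k=1}^KD_k .$$
After each step of $T$, the resulting state $x$ receives a fresh random label. With probability $\theta$ it is an *output*. Otherwise it is an *alarm* with probability $\varepsilon(x)$, and *blank* with the remaining probability. Outputs and alarms are called *marks*.

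An iteration of the new kernel $R$ from $x$ sets the *anchor* to $(x,\text{output})$ and performs the following two stages.

- **Stage One.** Draw a budget $N\in\{1,2,\dots,\infty\}$ with $\mathbb P(N\ge\ell)=1/(\ell\wedge n)$ for all $\ell\ge1$.
- **Stage Two.** Run $T$ from the position of the anchor, labelling each new state, until a mark appears or $N$ steps have been made. If a mark appears, it becomes the anchor. Otherwise the anchor is unchanged.

If the anchor is now an output, its position is returned. If it is an alarm, the two stages are repeated.

Where the surrogate is poor, alarms are frequent, excursions are short, and the algorithm moves at roughly the pace of the parent. Where the surrogate is good, excursions are long and travel far. Most of them are then abandoned early, so little effort is spent there. The probability of completing an excursion depends only on its length, which is why reversibility survives.

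### 3.2 The upper bound

The main analytic step is the following inequality.

**Lemma 1.** *For every measurable $G$ with values in $[0,1]$,*
$$(\kappa\wedge\theta)\,\pi(G)\,(1-\pi(G))\le CK^{3/2}\Big\{\mathcal E_T(G)+\int(\theta+\varepsilon)\,G(1-G)\,d\pi\Big\}.$$

The right side is a phase-field energy, in the manner of Modica and Mortola (1977). The lemma is related to the theorem of Kwok and Lau (2014) that the conductance of $\ell$ steps of a lazy chain grows like $\sqrt\ell$. In our setting, long moves are available only along paths on which the surrogate is accurate, so the usable length varies from place to place.

We apply Lemma 1 with $G$ equal to the probability that the next mark lies in a given set. It then shows that the marks cross each bottleneck almost as often as the parent's conductance guarantees for the parent itself. This holds although they occupy at most a fraction $\theta+\eta$ of the time.

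**Theorem 1.** *For every $\pi,\hat\pi,q,\hat q$ and $K$, the kernel $R$ is $\pi$-reversible and*
$$\operatorname{Gap}(R)\ge\frac{c\,(\kappa\wedge\theta)^2}{\theta K^3},\qquad 
\frac1{\operatorname{Gap}(R)}\le\frac1{\operatorname{Gap}(T)}+\frac1\theta,\qquad
\operatorname{cost}(R)\le6K\Big(1+\frac\eta\theta\Big).$$

The first bound does not involve the surrogate. A poor surrogate raises the cost of an iteration but cannot damage this guarantee.

**Corollary 1.** *Suppose that $P$ is variance bounding.*

*(a) If $0<\kappa_*\le\kappa$ and $K=\lfloor\log_2(1/\kappa_*)\rfloor$, then*
$$\mathcal C(R)\le C\Big(\frac1{\kappa_*}+\frac\eta{\kappa_*^2}\Big)\log^4\frac1{\kappa_*}.$$

*(b) If $K=\lfloor\log_2(1/(\kappa\vee\eta))\rfloor$, then*
$$\mathcal C(R)\le C\min\Big\{K^4\Big(\frac1\kappa+\frac\eta{\kappa^2}\Big),\ \frac K{\operatorname{Gap}(P)}\Big\}.$$

Part (a) requires no knowledge of the surrogate's accuracy. Part (b) shows that a tuned version is never worse than the parent by more than a logarithm. For the choice in (b), each step of $T$ uses on average at most $n/K$ steps of $\hat P$. The number of cheap steps per effective sample is therefore $O(K^4\kappa^{-2})$.

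### 3.3 The lower bound

We now allow any algorithm, whether or not it is local or reversible.

**Definition 1.** A *sampling rule* knows $\hat\pi$ and $q$, and receives a point $X$. It evaluates an unnormalised version of $\pi$ at finitely many points, chosen adaptively and possibly at random, and returns a point $Y$.

The rule is *$\kappa_*$-safe* if the following holds for every positive target whose parent has conductance at least $\kappa_*$, and every unnormalised version of it: when $X\sim\pi$, we have $Y\sim\pi$ and
$$\mathbb E\,(f(Y)-f(X))^2\ge\operatorname{Var}_\pi f\qquad\text{for all } f\in L^2(\pi).$$

For a reversible kernel, the last condition says that the gap is at least $1/2$. With $K$ as in Corollary 1(a), $\lceil CK^3/\kappa_*\rceil$ steps of $(I+R)/2$ form a $\kappa_*$-safe rule. Its mean number of evaluations satisfies the bound in that corollary.

**Theorem 2.** *There are universal constants $c_1,c_2,d_0>0$ with the following property. Let $d\ge d_0$, $\hat\pi=\mathcal N(0,I)$, $q(x,\cdot)=\hat q(x,\cdot)=\mathcal N(x,I/d)$ and $\kappa_*=c_1/\sqrt d$. Consider any $\kappa_*$-safe rule.*

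*(i) When $\pi=\hat\pi$, the rule makes at least $c_2/\kappa_*$ evaluations on average.*

*(ii) For each $\eta_0\in(0,1/2]$ there is a Gaussian target, with $\kappa\ge\kappa_*$ and $\eta\le\eta_0$, on which it makes at least*
$$c_2\Big(\frac1{\kappa_*}+\frac{\eta_0}{\kappa_*^2}\Big)$$
*evaluations on average.*

Hence Corollary 1(a) is optimal up to its logarithmic factor. The term $1/\kappa_*$ is paid even when the surrogate is perfect, because the rule must look for mass that the surrogate might have missed.

## 4 Application to the random walk Metropolis

**Example 2.** In the setting of Example 1, Corollary 1(a) and (2) give $\mathcal C(R)\le C\sqrt d\,\log^4d$. Every fixed mixture of the standard kernels costs at least $c\,d/\log d$.

For log-concave distributions, $\eta$ is controlled by the relative Fisher information
$$\mathcal I=\int|\nabla\log(\pi/\hat\pi)|^2\,d\pi .$$

**Corollary 2.** *Let $-\log\pi$ be $m$-strongly convex with an $L$-Lipschitz gradient, and let $\hat\pi$ be any positive log-concave density on $\mathbb R^d$. Take $q(x,\cdot)=\hat q(x,\cdot)=\mathcal N(x,(Ld)^{-1}I)$. For a choice of $K$ depending only on $Ld/m$,*
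$$\mathcal C(R)\le C\Big(\sqrt{\frac{Ld}m}+\frac{\mathcal I}m\Big)\log^4\frac{2Ld}m .$$

The algorithm evaluates no gradients. The surrogate need not be smooth or strongly log-concave, and it may be far from $\pi$ in total variation. The corresponding guarantee for the parent is of order $Ld/m$.

## 5 Discussion

Two numbers determine the worst-case cost of exact sampling with a surrogate, up to logarithms: the conductance of the parent and the average discrepancy $\eta$. Conditions on the surrogate's tails can be replaced by a test that is run alongside the chain. In exchange, the speed-up over the Cheeger bound $\kappa^{-2}$ is limited to a factor of about $1/(\kappa+\eta)$, and Theorem 2 shows that this limit applies to every safe method.

The results have several limitations. They concern a modified algorithm, since Example 1 rules out the same bound for fixed mixtures of the usual kernels. The constants and the power of the logarithm have not been optimised, and no numerical experiments have been carried out. Costs are measured at equilibrium. From an initial law bounded by $\beta\pi$, the mean cost of each iteration grows by at most a factor $\beta$, but we give no cold-start bound. Finally, the proof of Theorem 2(i) uses targets that are not log-concave. It therefore leaves open whether the first term in Corollary 2 can be reduced when log-concavity of the target is known in advance.

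## A Proofs of results

### A.1 Two estimates for the parent chain

In Sections A.1 and A.2, $(X_i)$ is the stationary chain with kernel $P$. The first estimate is known (Lyons and Zheng, 1988; Naor et al., 2006), and we include its short proof.

**Lemma 2.** *For bounded $G$, $\ \mathbb E\max_{t\le\ell}(G(X_t)-G(X_0))^2\le C\ell\,\mathcal E_P(G)$.*

*Proof.* Put $H_i=G(X_{i+1})-G(X_i)$ and $a=PG-G$. Then
$$2(G(X_t)-G(X_0))=\sum_{i<t}(H_i-a(X_i))+\sum_{i<t}(H_i+a(X_{i+1}))+a(X_0)-a(X_t).$$
The first sum consists of martingale differences. By reversibility, the second consists of martingale differences in reversed time. Each difference has second moment at most $2\mathcal E_P(G)$, as does $a(X_i)$. Apply Doob's inequality to both sums, writing the second as the difference of two sums ending at time $\ell$. Finally, use $\max_ta(X_t)^2\le\sum_ta(X_t)^2$. $\square$

Let $\rho(x,y)=p(x,y)/\hat p(x,y)$ for $y\ne x$, allowing the value $\infty$, and let $\rho(x,x)=s(x)/\hat s(x)$. For a time interval $I=[i_0,i_1]$, put
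$$\Lambda_I^+=\prod_{i=i_0}^{i_1-1}\rho(X_i,X_{i+1}),\qquad \Lambda_I^-=\prod_{i=i_0}^{i_1-1}\rho(X_{i+1},X_i).$$
Call $I$ *good* if its length is one or if $\Lambda_I^+\vee\Lambda_I^-\le8$. Otherwise call it *bad*.

**Lemma 3.** *Let $I=[0,\ell]$ with $\ell=2^k$ and $k\ge1$. For bounded $f$ and measurable $Z$,*
$$\mathbb E\big[(f(X_\ell)-f(X_0))^2;\ I\text{ good}\big]\le16\,\mathcal E_{D_k}(f),\tag{3}$$
$$\mathbb P\big(I\text{ bad},\ X_i\in Z\text{ for all }i\in I\big)\le80\,\ell\int_Z\varepsilon\,d\pi.\tag{4}$$

*Proof.* Detailed balance for $P$ and $\hat P$ gives $w(x)\rho(x,y)=w(y)\rho(y,x)$. On a good path, therefore, $\Lambda_I^+/\Lambda_I^-=r_2(X_0,X_\ell)$ and
$$\Lambda_I^+\le8\,(1\wedge r_2(X_0,X_\ell)).$$
On such paths, $\Lambda_I^+$ is the density of the $P$-path law with respect to the $\hat P$-path law, both started from $\pi$. Changing measure gives (3).

For (4) we use a standard Hellinger-process argument (cf. Jacod and Shiryaev, 2003). Put
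$$\chi(x)=\tfrac12\int(\sqrt p-\sqrt{\hat p})^2\,dy+\tfrac12(\sqrt s-\sqrt{\hat s})^2.$$
The integral is at most $2\varepsilon(x)$. Since $s+\hat s\ge1$ and $\int(p+\hat p)\,dy\le1$, the Cauchy–Schwarz inequality also gives
$$(\sqrt s-\sqrt{\hat s})^2\le\Big(\int(p-\hat p)\,dy\Big)^2\le2\varepsilon(x).$$
Thus $\chi\le2\varepsilon$.

Let $\xi_i=(\rho(X_i,X_{i+1})^{-1/2}-1)1_Z(X_i)$ and $\chi_i=\chi(X_i)1_Z(X_i)$. Given the past, $\xi_i$ has mean $-\chi_i$ and second moment at most $2\chi_i$. Write $a=\ell\int_Z\chi\,d\pi$. By the inequalities of Markov and Chebyshev, the events
$$\sum_{i<\ell}\xi_i^2>\tfrac14,\qquad\sum_{i<\ell}\chi_i>\tfrac14,\qquad\Big|\sum_{i<\ell}(\xi_i+\chi_i)\Big|>\tfrac12$$
have probabilities at most $8a$, $4a$ and $8a$.

Outside these events, $|\xi_i|\le1/2$ for every $i$, and so $\sum\log(1+\xi_i)\ge\sum(\xi_i-\xi_i^2)\ge-1$. If the path also stays in $Z$, this gives $\Lambda_I^+\le e^2<8$. Time reversal yields the same probability bound for $\Lambda_I^-$. The total is at most $40a$, which proves (4). $\square$

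### A.2 Proof of Lemma 1

Write $\mathcal J$ for the expression in braces in the lemma, and put $\kappa_0=\kappa\wedge\theta$. Define
$$f=(G\vee\tfrac14)\wedge\tfrac34,\qquad Z=\{\tfrac18<G<\tfrac78\}.$$
The definitions of $T$ and $\mathcal J$ give
$$\mathcal E_P(f)\le\mathcal E_P(G)\le2\mathcal J,\qquad\sum_{k=1}^K\mathcal E_{D_k}(f)\le2K\mathcal J,\qquad\int_Z(\theta+\varepsilon)\,d\pi\le10\mathcal J.\tag{5}$$
Since $|G-(2f-\frac12)|^2\le G(1-G)$,
$$\pi(G)(1-\pi(G))=\operatorname{Var}_\pi G+\pi(G(1-G))\le8\operatorname{Var}_\pi f+3\mathcal J/\theta.$$
It therefore suffices to prove that $\kappa_0\operatorname{Var}_\pi f\le CK^{3/2}\mathcal J$.

**Step 1: a bounded flow.** Let $\phi=f-\pi(f)$, so that $|\phi|\le1$. If $u$ is bounded with median $u_0$, integration over its level sets gives
$$\mathbb E|u(X_1)-u(X_0)|\ge2\kappa\,\pi(|u-u_0|)\ge2\kappa_0|\pi(u\phi)|.$$
By the Hahn–Banach theorem, there is a function $F(x,y)$ with $|F|\le1$ such that
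$$\mathbb E\big[F(X_0,X_1)(u(X_1)-u(X_0))\big]=2\kappa_0\,\pi(u\phi)\qquad\text{for all bounded }u.\tag{6}$$
By reversibility we may replace $F$ by its antisymmetric part. Then (6) gives
$$\mathbb E[F(X_0,X_1)\mid X_0]=-\kappa_0\phi(X_0),\qquad\mathbb E[F(X_0,X_1)\mid X_1]=\kappa_0\phi(X_1).\tag{7}$$
Both conditional means are at most $\theta$ in absolute value.

**Step 2: telescoping over scales.** For $I=[i_0,i_1]$, put
$$B_I=(f(X_{i_1})-f(X_{i_0}))\,1\{I\text{ good}\},\qquad F_I=\sum_{i=i_0}^{i_1-1}F(X_i,X_{i+1}).$$
Let $I_k=[0,2^k]$ and $t_k=2^{-k}\mathbb E[B_{I_k}F_{I_k}]$. By (6), $t_0=2\kappa_0\operatorname{Var}_\pi f$.

For $1\le k\le K$, let $I',I''$ be the two halves of $I_k$, and set $A_k=B_{I'}+B_{I''}-B_{I_k}$. Stationarity gives
$$t_{k-1}-t_k=2^{-k}\mathbb E[A_kF_{I_k}]-2^{-k}\mathbb E[B_{I'}F_{I''}+B_{I''}F_{I'}].\tag{8}$$
Also put $A_{K+1}=B_{I_K}$, so that $t_K=2^{-K}\mathbb E[A_{K+1}F_{I_K}]$. By (3) and (5),
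$$\sum_{k=1}^{K+1}\mathbb EA_k^2\le CK\mathcal J.\tag{9}$$

**Step 3: the terms are rarely non-zero.** Let $V_k$ be the event that $f(X_i)$ is not constant on $I_k$. Let $O_k$ be the event that $\max_{i\in I_k}|G(X_i)-G(X_0)|\ge1/16$. Lemma 2 gives $\mathbb P(O_k)\le C2^k\mathcal J$.

On $V_k$, the path visits both $\{G>1/4\}$ and $\{G<3/4\}$. If it also leaves $Z$, then $O_k$ occurs. Hence, on $V_k\setminus O_k$, the whole path lies in $Z$. By (5),
$$\mathbb P(V_k)\le C2^k\mathcal J+\pi(Z)\le Cn\mathcal J,\qquad0\le k\le K.\tag{10}$$

For $1\le k\le K$, the event $A_k\ne0$ requires that $V_k$ occur and that at least one of $I_k,I',I''$ be bad. Thus (4) and (5) give
$$\mathbb P(A_k\ne0)\le C2^k\mathcal J.\tag{11}$$
By (10), this also holds for $k=K+1$.

To bound the last term of (8), condition on the path in one half and apply (7) in the other. The absolute value of that term is then at most $\theta\,\mathbb E|B_{I'}|$. By (10), this is at most $C\mathcal J$.

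**Step 4: the main terms.** Let $A$ be one of the $A_k$, and let $I$ be its interval, of length $\ell\le n$. Put $\gamma=2+4\sqrt{\ell K}$.

Condition on any one transition $(X_i,X_{i+1})$ in $I$. By (7), $F_I$ is the sum of a forward martingale, a backward martingale, and a remainder bounded by $1+\theta\ell\le2$. Each martingale increment has conditional range of length at most two. The Azuma–Hoeffding inequality gives
$$\mathbb P(|F_I|>\gamma\mid X_i,X_{i+1})\le4e^{-2K}\le4n^{-2}.$$
We also have $|A|\le2\sum_{i<\ell}|f(X_{i+1})-f(X_i)|$. Therefore, by (10),
$$\mathbb E\big[|A|;\ |F_I|>\gamma\big]\le8\ell n^{-2}\,\mathbb P(V_0)\le C\mathcal J.$$
Using $|F_I|\le\ell$, the Cauchy–Schwarz inequality and (11), we obtain
$$\ell^{-1}|\mathbb E[AF_I]|\le\ell^{-1}\gamma\,\big(\mathbb EA^2\;\mathbb P(A\ne0)\big)^{1/2}+C\mathcal J\le C\,(K\mathcal J\,\mathbb EA^2)^{1/2}+C\mathcal J.$$

Now sum (8) over $k$, add $t_K$, and apply (9):
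$$2\kappa_0\operatorname{Var}_\pi f\le C(K\mathcal J)^{1/2}\sum_{k=1}^{K+1}(\mathbb EA_k^2)^{1/2}+CK\mathcal J\le CK^{3/2}\mathcal J.\qquad\square$$

### A.3 Proof of Theorem 1

**Step 1: the marked chain.** Let $Y_t=(X_t,U_t)$, where $X_t$ now evolves by $T$ and $U_t$ is its label. This chain is reversible with respect to $\bar\pi$, the joint law of $X\sim\pi$ and its label.

Let $\mathcal M$ be the set of marks and let $\nu$ be the restriction of $\bar\pi$ to $\mathcal M$. On outputs, $\nu$ equals $\theta\pi$. Its position marginal is $\{\theta+(1-\theta)\varepsilon\}\pi$, which lies between $\frac12(\theta+\varepsilon)\pi$ and $(\theta+\varepsilon)\pi$. Write $\nu[\,\cdot\,]$ for integration over the chain started from the finite measure $\nu$.

Let $\tau=\min\{t\ge1:Y_t\in\mathcal M\}$, which is finite because $\theta>0$. Under $\nu$, the triple $(Y_0,Y_\tau,\tau)$ is symmetric in its first two entries.

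Let $\mu$ be the law of $Y_\tau$ when $X_0\sim\pi$. Decomposing according to the value of $\tau$ and reversing time gives Kac's formula:
$$\mu(g)=\nu[\tau\,g(Y_0)]=\nu[\tau\,g(Y_\tau)].\tag{12}$$
In particular, $\nu[\tau]=1$.

Let $W$ be the kernel on $\mathcal M$ given by one pass through Stages One and Two. It accepts $Y_\tau$ with probability $1/(\tau\wedge n)$, so it is $\nu$-reversible. With $\Delta g=g(Y_\tau)-g(Y_0)$, its Dirichlet form is
$$\mathcal E_W(g)=\frac12\,\nu\Big[\frac{(\Delta g)^2}{\tau\wedge n}\Big].\tag{13}$$

From any mark, $W$ moves to an output with probability at least $\theta$, so $R$ is well defined. For bounded $h$ on $\mathbb R^d$, let $g$ equal $h$ on outputs. On alarms, let $g$ be the expected value of $h$ at the first output reached by $W$. Then $(I-W)g$ vanishes on alarms and equals $(I-R)h$ on outputs.

For two such pairs $(h,g)$ and $(h',g')$, it follows that
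$$\theta\langle h',(I-R)h\rangle_\pi=\langle g',(I-W)g\rangle_\nu .$$
The right side is symmetric, so $R$ is $\pi$-reversible, and
$$\theta\,\mathcal E_R(h)=\mathcal E_W(g).\tag{14}$$

**Step 2: the cost.** A pass makes $\tau\wedge N$ steps of $T$. Each step, together with its label, uses at most two expensive evaluations. Moreover,
$$\nu[\tau\wedge N]=\sum_{\ell\ge1}\frac{\nu[\tau\ge\ell]}{\ell\wedge n}\le\nu(\mathcal M)\sum_{\ell\le n}\frac1\ell+\theta\,\nu[\tau]\le(\theta+\eta)(K+1)+\theta.$$
Apply Kac's formula to $W$ and the set of outputs. It shows that the anchors from which passes begin, during one iteration of $R$ started from $\pi$, have mean occupation measure $\nu/\theta$. Hence
$$\operatorname{cost}(R)\le2(K+2)(1+\eta/\theta)\le6K(1+\eta/\theta).$$

**Step 3: an energy identity.** For any bounded $g$ on $\mathcal M$, put $G(x)=\mathbb E[g(Y_\tau)\mid X_0=x]$. Let $\bar g$ equal $g$ on marks and $G$ on blank states. Let $H(x)$ be the average of $\bar g(x,\cdot)$ over labels. Then $G=TH$, and
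$$\tfrac12\nu[(\Delta g)^2]=\int g\,(g-G)\,d\nu=\int\bar g\,(\bar g-TH)\,d\bar\pi=\mathcal E_T(H)+\int(\bar g-H)^2\,d\bar\pi.\tag{15}$$
The spectral theorem also gives $\mathcal E_T(G)=\mathcal E_T(TH)\le\mathcal E_T(H)$.

Take $g$ as in (14). The last integral in (15) is at least $\theta\,\pi((h-H)^2)$. By (13) and (14), the left side of (15) is at most $\mathcal E_R(h)$. The triangle and Cauchy–Schwarz inequalities now give
$$\operatorname{Var}_\pi h\le\Big(\frac1{\operatorname{Gap}(T)}+\frac1\theta\Big)\big\{\mathcal E_T(H)+\theta\,\pi((h-H)^2)\big\}\le\Big(\frac1{\operatorname{Gap}(T)}+\frac1\theta\Big)\mathcal E_R(h).$$
Bounded functions are dense in $L^2(\pi)$, so this proves the second bound of the theorem.

**Step 4: conductance of the marks.** For $S\subseteq\mathcal M$, put $Q(S)=\nu[Y_0\in S,\ Y_\tau\notin S]$, and apply Step 3 with $g=1_S$. Then $\pi(G)=\mu(S)$ and $\mathcal E_T(G)\le Q(S)$. Also,
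$$2Q(S)=\int_S(1-G)\,d\nu+\int_{\mathcal M\setminus S}G\,d\nu\ge\frac12\int(\theta+\varepsilon)\,G(1-G)\,d\pi.$$
Lemma 1 therefore gives
$$Q(S)\ge\kappa'\mu(S)\quad\text{whenever }\mu(S)\le\tfrac12,\qquad\text{where }\kappa'=c\,(\kappa\wedge\theta)K^{-3/2}\le\theta.\tag{16}$$

**Step 5: a weighted Cheeger argument.** We may assume that $\kappa>0$. Take $h$ and $g$ as in (14), and subtract a constant so that $g$ has $\mu$-median zero. Let $u$ be the positive or the negative part of $g$.

Apply (16) to the level sets of $u^2$, and then use the Cauchy–Schwarz inequality and (12):
$$\kappa'\mu(u^2)\le\tfrac12\nu\big[|\Delta(u^2)|\big]\le\tfrac12\,\nu\Big[\frac{(\Delta u)^2}\tau\Big]^{1/2}\nu\big[\tau\,(u(Y_0)+u(Y_\tau))^2\big]^{1/2}\le\nu\Big[\frac{(\Delta u)^2}\tau\Big]^{1/2}\mu(u^2)^{1/2}.$$
Adding the resulting bounds for the two parts and using (13) gives $\kappa'^2\mu(g^2)\le2\mathcal E_W(g)$.

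Finally, start the marked chain from an output whose position has law $\pi$, and write $h(X_0)=g(Y_\tau)-\Delta g$. This initial law is at most $\nu/\theta$, and $Y_\tau\sim\mu$. Therefore
$$\pi(h^2)\le2\mu(g^2)+\frac2\theta\,\nu[(\Delta g)^2]\le\Big(\frac4{\kappa'^2}+\frac4{\theta^2}\Big)\mathcal E_W(g)\le\frac{8\theta}{\kappa'^2}\,\mathcal E_R(h).$$
Thus $\operatorname{Gap}(R)\ge\kappa'^2/(8\theta)$, which is the first bound of the theorem. $\square$

### A.4 Proof of Corollary 1

In (a) we have $\kappa_*\le\theta<2\kappa_*$, and in (b) we have $\kappa\vee\eta\le\theta<2(\kappa\vee\eta)$. Substituting these into the first and third bounds of Theorem 1 proves (a) and the first bound in (b).

In (b) we also have $\operatorname{cost}(R)\le12K$, $\operatorname{Gap}(T)\ge\operatorname{Gap}(P)/2$ and $\theta\ge\kappa\ge\operatorname{Gap}(P)/2$. The second bound of Theorem 1 then gives $1/\operatorname{Gap}(R)\le4/\operatorname{Gap}(P)$. $\square$

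### A.5 Proof of Theorem 2

Let $\hat\kappa\ge c/\sqrt d$ be the conductance of $\hat P$, as given by (2). The probability that $\hat P$ moves is at least $1/22$ from every $x$. Indeed, write the proposal as $x+\zeta/\sqrt d$ with $\zeta$ standard normal. With probability at least $1/4$, both $\langle x,\zeta\rangle\le0$ and $|\zeta|^2\le2d$. On that event the lazy acceptance probability is at least $1/(2e)$.

**Part (i).** We hide a small spike in the target, a classical device in lower bounds for Monte Carlo (cf. Mathé and Novak, 2007).

Let $\mathcal B$ be the centred closed ball with $\hat\pi(\mathcal B)=1/2$. Partition it into $M$ cells, each of $\hat\pi$-mass $1/(2M)$. For a cell $B$, put
$$\tilde\pi_B=\hat\pi\,(1+\sqrt d\,1_B),$$
and let $\pi_B$ be its normalisation. The total mass of $\tilde\pi_B$ is $z_M=1+\sqrt d/(2M)$.

We first check that, for large $M$, the parent for $\pi_B$ has conductance at least $c_1/\sqrt d$. Write
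$$\hat Q(S)=\int_S\hat P(x,S^c)\,\hat\pi(dx).$$
Since $\tilde\pi_B\ge\hat\pi$ and $q$ is symmetric, the unnormalised flow out of $S$ for $\tilde\pi_B$ is at least $\hat Q(S)$. Suppose that $\pi_B(S)\le1/2$. For large $M$ we have $\hat\pi(S)\le2/3$, and so $\hat Q(S)\ge\hat\kappa\,\hat\pi(S)/2$. There are two cases.

- If $\hat\pi(S)\ge\sqrt d\,\hat\pi(B)$, then $\tilde\pi_B(S)\le2\hat\pi(S)\le4\hat Q(S)/\hat\kappa$.
- Otherwise $\hat\pi(S)<\sqrt d/(2M)$. For large $M$, every $x\in B$ satisfies
$$\int_S\hat p(x,y)\,dy\le\frac{\|q\|_\infty\,\hat\pi(S)}{\min_{\mathcal B}\hat\pi}\le\frac1{44}.$$
Hence $\hat Q(S)\ge\hat\pi(S\cap B)/44$, and $\tilde\pi_B(S)\le(2/\hat\kappa+44\sqrt d)\,\hat Q(S)$.

The conductance is thus at least $(4/\hat\kappa+44\sqrt d)^{-1}\ge c_1/\sqrt d$, which fixes $c_1$. Note that $\hat\kappa\ge\kappa_*$ as well.

Let $\bar N$ be the rule's mean number of evaluations on $\hat\pi$, and assume that it is finite. Some cell $B$ contains an evaluation point or the returned point with probability at most $(\bar N+1)/M$.

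Given the same input and random choices, the runs on $\hat\pi$ and $\tilde\pi_B$ agree until an evaluation falls in $B$. Also, $\pi_B\le\hat\pi$ outside $B$. Under the target $\pi_B$, therefore,
$$\mathbb P(X\notin B,\ Y\in B)\le(\bar N+1)/M.$$
Invariance and safety, applied to $1_B$, bound this probability below by $\frac12\pi_B(B)(1-\pi_B(B))$. Here $\pi_B(B)=(1+\sqrt d)/(2Mz_M)$. Letting $M\to\infty$ gives
$$\bar N\ge(\sqrt d-3)/4.\tag{17}$$

**Part (ii).** Consider the targets $\mathcal N(v,I)$, with unnormalised densities $\hat\pi(x)e^{\langle v,x\rangle}$. Each has conductance $\hat\kappa$. By (1), each has $\eta\le|v|^2/(2d)$.

Draw $v\sim\mathcal N(0,\eta_0I)$ and then $X\sim\mathcal N(v,I)$. Put $\beta=\eta_0/(1+\eta_0)$. The vector $\xi=v-\beta X$ has law $\mathcal N(0,\beta I)$ and is independent of $X$.

Given $X$, an evaluation at $x$ reveals only $\langle\xi,x\rangle$. Let $V$ be the span of the evaluation points and $\Pi_V$ the orthogonal projection onto it. Orthonormalise the points in the order in which they are chosen. Each new coordinate of $\xi$ is then $\mathcal N(0,\beta)$, independently of the past. The component of $\xi$ orthogonal to $V$ remains centred given everything the rule has seen. Consequently
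$$\mathbb E|\Pi_V\xi|^2=\beta\,\mathbb E\dim V,\qquad\mathbb E\langle\xi,Y-X\rangle=\mathbb E\langle\Pi_V\xi,Y-X\rangle.$$

Put $\mathsf d=\mathbb E|Y-X|^2$. Safety, applied to the coordinate functions, gives $\mathsf d\ge d$. Invariance gives $\mathbb E\langle v,Y-X\rangle=0$ and $\mathbb E\langle X,Y-X\rangle=-\mathsf d/2$. Hence
$$\beta\mathsf d/2=\mathbb E\langle\xi,Y-X\rangle\le(\beta\,\mathsf d\;\mathbb E\dim V)^{1/2},$$
and so $\mathbb E\dim V\ge\beta d/4\ge\eta_0d/8$.

By Chebyshev's inequality, $\mathbb P(|v|^2>2\eta_0d)\le2/d$. Since $\dim V\le d$, this event contributes at most $2$ to $\mathbb E\dim V$. Some $v$ with $\eta\le\eta_0$ therefore requires at least $\eta_0d/8-2$ evaluations on average.

Take this target or the target $v=0$, whichever is more costly. For $d\ge d_0$, the last bound and (17) give a cost of at least $c(\sqrt d+\eta_0d)$. This proves (ii). $\square$

### A.6 Proof of Example 1

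Let $X\sim\pi$ and $Y\sim q(X,\cdot)$. The log-error discrepancy vanishes unless the first coordinate of $X$ or of $Y$ exceeds $t$. Each event has probability at most $e^{-t^2/4}=1/d$, so (1) gives $\eta\le1/d$.

Put $f(x)=(x_1-t)_+$ and $a=\pi(x_1>t)$. Since $\pi(x_1>t+1/t)\ge ca$, we have $\operatorname{Var}_\pi f\ge ca/t^2$.

By reversibility, each Dirichlet form of $f$ is the integral of $(f(x)-f(y))^2$ over transitions with $f(x)>f(y)$. All such transitions start in $\{x_1>t\}$. For the parent, this gives $\mathcal E_P(f)\le a/d$.

A surrogate transition that lowers $f$ by $u$ is accepted with probability $e^{-\sqrt d\,u}$, and $u^2e^{-\sqrt d\,u}\le1/d$. Its Dirichlet form is therefore also at most $a/d$, whatever the subchain length. Every mixture thus has gap at most $Ct^2/d$.

Finally, at equilibrium each component proposes a new point for expensive evaluation with probability bounded below. This follows from the acceptance bound at the start of Section A.5, since $\hat\pi\propto\pi$ on $\{x_1\le t\}$ and the step size is $d^{-1/2}$. Hence $\mathcal C(A)\ge c\,d/\log d$. $\square$

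### A.7 Proof of Corollary 2

Put $b=\log w$, which is locally Lipschitz, and $\sigma^2=1/(Ld)$. For $y=x+z$, let $x_t=x+tz$. Let $t_*$ be the first $t\in[0,1]$ with $|b(x_t)-b(x)|=1$, or $t_*=1$ if there is none. For almost every $(x,z)$,
$$1\wedge(b(y)-b(x))^2\le\int_0^{t_*}\langle z,\nabla b(x_t)\rangle^2\,dt.$$
For $t\le t_*$, log-concavity of the two densities gives
$$2\pi(x)p(x,y)=q(x,y)\min\{\pi(x),\pi(y)\}\le q(x,y)\,\pi(x_t),$$
$$2\pi(x)\hat p(x,y)=q(x,y)\,w(x)\min\{\hat\pi(x),\hat\pi(y)\}\le e\,q(x,y)\,\pi(x_t).$$
Insert these bounds into the first inequality in (1). Extend the $t$-integral to $[0,1]$ and change variables from $x$ to $x_t$. This gives
$$\eta\le\frac{1+e}4\,\sigma^2\mathcal I\le\frac{\mathcal I}{Ld}.$$
The result follows from Corollary 1(a), with $\kappa_*=c\sqrt{m/(Ld)}$ supplied by (2). $\square$
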